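# The Carnot Cycle for Small Systems at Finite Power: The Exact Limit Set by the Couplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single particle, connected alternately to two heat baths by mechanical couplers, can reach the Carnot efficiency if it is operated infinitely slowly. We determine what this engine can do at every speed. For arbitrary given couplers, with the work of operating them included and the potential of the particle freely controlled, we find the exact set of attainable heat currents. The maximal power at each efficiency is fixed by the lowest eigenvalue of a one-dimensional Schrödinger operator and does not depend on the mass of the particle. The probability that a cycle exceeds this limit is exponentially small in its duration. With deep couplers, any efficiency below the Carnot value is compatible with any power at fixed mass and friction, which is impossible if the particle touches the baths directly. For spring couplers, the optimum is approached in a stable periodic state by a harmonic oscillator.

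## I. INTRODUCTION

### A. Background

A heat engine made of one particle must be attached to its baths and detached from them, and the work needed for this can be comparable to its output. Sekimoto, Takagi and Hondou [1] built these operations into the equations of motion. In their model an oscillator meshes with two vanes immersed in the baths, through controllable periodic potentials called couplers. Using stochastic energetics [2], they argued that the loss at the couplers can be made negligible, and they obtained the Carnot efficiency $\eta_C=1-T_L/T_H$. Their cycle is infinitely slow, so its power is zero.

Finite power has since been studied mostly in models where the contact is switched at no cost. Optimal cycles are known for overdamped particles [3], for two-level systems [4], and for the weakly damped oscillator [5], which follows the power–efficiency curve of Curzon and Ahlborn [6]. Efficiencies near $\eta_C$ at finite power have been obtained for a massless particle [7], and for a massive one in the limit of vanishing relaxation times [8].

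General inequalities bound the power by a multiple of $\eta(\eta_C-\eta)$ [9,10], and they were recently extended to baths with memory [11]. Their coefficients depend on the state of the engine, so they do not give the optimum. Where the coupling is itself controlled, its cost has been computed for particular cycles [12], and protocols that speed up thermal contact have been designed [13,14]. We know of no model with mechanically switched contacts for which the optimum over all protocols has been found.

### B. Problems

We find this optimum for the engine of Ref. [1]. We take the couplers as given and allow an arbitrary potential for the particle. The questions are the following.

*1. The limit set by given couplers.* Each coupler defines a function $\Lambda(u)$ through an eigenvalue problem. These two functions determine exactly which heat currents are attainable (§III). The infinitely slow Carnot cycle is one end point of the resulting power–efficiency curve.

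*2. The cost of operations.* One might expect the switching of the couplers and the inertia of the particle to lower this curve. They do not. Brief contacts allow the particle to record the position of a vane and later erase the record reversibly (§IV). This leads to cycles that approach the limit without external measurement or feedback (§V A).

*3. Statistics of one cycle.* Fluctuations can produce a surplus of work [1]. We show that a surplus proportional to the duration of the cycle is exponentially improbable, uniformly over all protocols (§V B).

*4. The Carnot efficiency at finite power.* For fixed couplers the maximal power is of exact order $\eta_C-\eta$. Its coefficient grows without bound with the depth of the couplers (§V C).

*5. The harmonic oscillator.* The general construction uses anharmonic potentials and runs for any prescribed finite number of cycles. When the couplers are springs, we remove both restrictions (§VI).

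## II. MODEL

The system is a particle with mass $m$, position $x\in\mathbb R$ and momentum $p$. The bath $\alpha=H,L$ has temperature $T_\alpha$, with $T_H>T_L>0$ and $k_B=1$. It acts on an overdamped vane with angle $y_\alpha\in\mathbb T=\mathbb R/2\pi\mathbb Z$. The energy is

$$E=\frac{p^2}{2m}+U(x,t)+\sum_\alpha\phi_\alpha(z_\alpha,\chi_\alpha(t)),\qquad z_\alpha=x-y_\alpha .$$

The couplers $\phi_\alpha(z,\chi)$ are given smooth functions on $\mathbb T\times[0,1]$. Each vanishes for $\chi=0$ and is nonconstant in $z$ for some $\chi$. A prime denotes $\partial_z$. With independent Wiener processes $B_\alpha$, the equations of motion are

$$dx=\frac pm\,dt,\qquad dp=-(\partial_xU+\phi_H'+\phi_L')\,dt,\qquad dy_\alpha=\frac{\phi_\alpha'}{\gamma_\alpha}\,dt+\sqrt{\frac{2T_\alpha}{\gamma_\alpha}}\,dB_\alpha .\tag{1}$$

A *protocol* is a choice of $U$, $\chi_H$ and $\chi_L$ that is made in advance and is piecewise continuous in $t$, with $U$ smooth in $x$ and $\partial_x^2U$ bounded. As in Ref. [1], at most one $\chi_\alpha$ is nonzero at any time.

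The heat received from a bath is [2]

$$dQ_\alpha=-\phi_\alpha'\circ dy_\alpha=v_\alpha\,dt-\sqrt{\frac{2T_\alpha}{\gamma_\alpha}}\,\phi_\alpha'\,dB_\alpha,\qquad v_\alpha=\frac{T_\alpha\phi_\alpha''-\phi_\alpha'^2}{\gamma_\alpha}.\tag{2}$$

The delivered work is $W=Q_H+Q_L-\Delta E$. It includes the work of every change of $U$, $\chi_H$ and $\chi_L$.

A cycle must bring the particle back to the region from which it started. Let

$$D_R=\{|x|\le R,\ p^2/2m\le T_L\},$$

and let $U$ and both couplers be zero at the instants between cycles.

We call a pair of currents $(q_H,q_L)$ *attainable* if, for every $\epsilon>0$ and every integer $n\ge1$, there exist $R$ and a protocol of duration $\tau>1/\epsilon$ with the following property. Start from the uniform distribution on $D_R\times\mathbb T^2$ and repeat the protocol $n$ times. Then, with probability at least $1-\epsilon$, every one of the $n$ cycles ends with the particle in $D_R$ and has

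$$Q_\alpha\ge(q_\alpha-\epsilon)\tau,\qquad \alpha=H,L .\tag{3}$$

Such a cycle has $|\Delta E|\le T_L$. For $q_H>-q_L>0$ it therefore delivers, up to $O(\epsilon)$, at least the power $P=q_H+q_L$ at an efficiency of at least $\eta=P/q_H$.

## III. HEAT AND ENTROPY CARRIED BY A COUPLER

Consider one coupler at fixed $\chi$, and omit the index $\alpha$. If $z$ has density $\varrho$, the mean heat current $j$ and the rate $s$ at which the bath raises the entropy of the vane are

$$j=\langle v\rangle_\varrho,\qquad s=\frac1\gamma\big\langle T\,[(\ln\varrho)']^2-\phi''\big\rangle_\varrho .\tag{4}$$

Integration by parts gives $\langle\phi'(\ln\varrho)'\rangle_\varrho=-\langle\phi''\rangle_\varrho$. Completing a square, much as in Refs. [9,10], we obtain for every $u\ge0$

$$\frac{u^2j}{T}-s=\frac{(u-1)^2}{\gamma}\langle\phi''\rangle_\varrho-\frac1{\gamma T}\big\langle[u\phi'+T(\ln\varrho)']^2\big\rangle_\varrho .\tag{5}$$

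Let $\Lambda(u)$ be the supremum of this quantity over $\chi$ and $\varrho$. The substitution $\varrho=\psi^2$ turns the supremum over $\varrho$ into an eigenvalue problem, as in the theory of Donsker and Varadhan [15]:

$$\Lambda(u)=-\frac1\gamma\min_{\chi}\ \lambda_{\min}\!\left[-4T\frac{d^2}{dz^2}+\frac{u^2}{T}\phi'^2-(1+u^2)\phi''\right].\tag{6}$$

Here $\lambda_{\min}$ is the lowest eigenvalue on the circle. The choice $\chi=0$ shows that $\Lambda\ge0$. The ground state is unique, smooth and positive, so it has every period that $\phi(\cdot,\chi)$ has. We call a smooth positive density with this property *admissible*.

Gibbs densities $\varrho\propto e^{-\phi/\theta}$ are admissible. They give

$$j=G(T-\theta),\qquad s=G\Big(\frac T\theta-1\Big),\qquad G=\frac{\langle\phi''\rangle_\varrho}{\gamma}=\frac{\langle\phi'^2\rangle_\varrho}{\gamma\theta}.\tag{7}$$

We can now state the main result.

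**Result 1.** *For every mass $m$, the pair $(q_H,q_L)$ is attainable if and only if*

$$\frac{u_H^2q_H}{T_H}+\frac{u_L^2q_L}{T_L}\le\max\{\Lambda_H(u_H),\Lambda_L(u_L)\}\quad\text{for all }u_H,u_L\ge0.\tag{8}$$

*If (8) fails, there are $\epsilon,c_*>0$ such that the probability that the first cycle ends in $D_R$ and satisfies (3) is at most $2e^{-c_*\tau}$. The constants do not depend on $m$, $R$, $\tau$ or the protocol.*

The proof occupies §§IV, V A and V B.

Inequality (8) also holds for the mean currents of any periodic state in which the entropy and the rates (4) are finite and integration by parts is allowed. To see this, note that the Hamiltonian part of (1) conserves entropy. The total entropy therefore changes at the rate $s_H+s_L$, where $s_\alpha$ is (4) evaluated for the conditional density of $z_\alpha$ and averaged over the other variables. The engaged coupler contributes at most $\Lambda_\alpha$ to $\sum_\alpha(u_\alpha^2j_\alpha/T_\alpha-s_\alpha)$, and the idle one contributes at most zero. Averaging over a period removes $s_H+s_L$ and gives (8).

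## IV. OPERATIONS THAT COST NEITHER TIME NOR HEAT

Let $F$ be a map of the state that leaves the vanes fixed. We call $F$ *free* on a bounded set of states if, for every $\epsilon>0$, some protocol of duration less than $\epsilon$ has the following effect. Starting from the uniform distribution on that set, with probability at least $1-\epsilon$, it reproduces $F$ to within $\epsilon$ and has $|Q_\alpha|<\epsilon$ for both baths.

Free maps can be used inside longer protocols. By the maximum principle for the Fokker–Planck equation, the supremum of the density grows at most like $e^{Ct}$, where $C=\sum_\alpha\max|\phi_\alpha''|/\gamma_\alpha$ does not depend on the protocol. Failure probabilities are therefore at most a constant multiple of those for a uniform initial state. Moreover, if random states with uniformly bounded densities converge in probability, then so do their images under any Borel map, by Lusin's theorem. Hence any finite sequence of free maps and ordinary stretches of the dynamics can be realized with an error that tends to zero in probability.

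### A. The isolated particle

Kazandjian, Pozzoli and Sigalotti proved the following theorem [16, §1.3.1]. With the potential $U=A_1(t)x+A_2(t)e^{-x^2/2}$ and piecewise constant $A_1,A_2$, every Hamiltonian diffeomorphism of the $(x,p)$ plane can be approximated uniformly on any compact set, in an arbitrarily short time. With the couplers off, all such diffeomorphisms are therefore free.

It follows that *every bounded, injective, area-preserving Borel map of $(x,p)$ is free on bounded sets.* The argument is standard [16,17]. Outside a set of small area, such a map is uniformly close to one that translates finitely many small, equal, disjoint closed squares onto disjoint squares. Spread the centers of the squares apart by a dilation, move them along noncolliding paths, and contract them onto their targets. This motion is generated by a compactly supported Hamiltonian that is linear near each square.

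### B. Reading a vane through its coupler

Fix $\alpha$ and $\chi$, and write $y=y_\alpha$. Let $\Psi_y$ be a smooth family of area-preserving diffeomorphisms of the plane, whose dependence on $y$ has every period of $\phi=\phi_\alpha(\cdot,\chi)$. We show that *the map $(x,p)\mapsto\Psi_y(x,p)$ is free on bounded sets.* The scheme is to record, act and erase, as in Bennett's reversible computation [18].

*(i) Recording.* Work in a box $|x|,|p|\le R_0$ that contains the initial states and all their images. Choose $a\in\mathbb R$ and a step function $J$ with finitely many positive integer values. Choose its jump points so that $\phi'(a-y)$ takes these values only on a null set of $y$. We claim that

$$x\mapsto x+3R_0\,J\big(\phi'(a-y)\big)\tag{9}$$

is free.

For small $\nu>0$, define an area-preserving map $\Pi$ as follows. First apply $(x,p)\mapsto(\nu^{-5/4}x,\nu^{5/4}p)$. Then cut the range of $x$ into $N$ pieces of length $\nu^{1/2}$, the last possibly shorter, and translate the $l$th piece so that it starts at $a+2\pi l$. The image of the box is a comb on which

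$$x=a+O(\nu^{1/2})\pmod{2\pi},\qquad p=O(\nu^{5/4}).$$

Apply $\Pi$, and call the resulting point $(x_0,p_0)$. Then engage the coupler for a time $\nu$ with $U=0$. During this kick the vane moves by $O(\nu^{1/2})$ and $x$ moves by $O(\nu^2)$, so that

$$p=p_0-\nu\phi'(a-y)+O(\nu^{3/2}).$$

These estimates hold in probability. With probability tending to one, $J(-p/\nu)$ equals $J(\phi'(a-y))$, which we abbreviate to $J$.

Next apply the area-preserving map

$$(x,p)\mapsto\big(x+2\pi N\,J(-p/\nu),\,-p\big),$$

and repeat the kick. The position has been shifted by a multiple of $2\pi$ and the momentum has been reversed, so the second kick cancels the first. The state is now

$$\big(x_0+2\pi NJ+O(\nu^2),\ -p_0+O(\nu^{3/2})\big).$$

Both errors are small compared with the sides of a tooth of the comb. With probability tending to one, the state thus lies in the $J$th of a family of disjoint translates of the comb. On that translate, undo the shift and the reflection, apply $\Pi^{-1}$, and translate by $3R_0J$.

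The result is (9) with an error $O(\nu^{1/4})$. The heat exchanged is $O(\nu^{1/2})$. All steps other than the two kicks are free by §IV A, and their accuracy is chosen after $\nu$. This proves the claim.

*(ii) Erasing.* The inverse of (9) is free on the image of (9). Send the $J$th copy of the box to the $J$th translate of the comb, and perform the same two kicks with the opposite shift. Then undo the reflection and apply $\Pi^{-1}$.

*(iii) Acting.* If $\phi'(a-y)=\phi'(a-\tilde y)$ for all $a$, then $y-\tilde y$ is a period of $\phi$. By compactness, finitely many pairs $(a_i,J_i)$ therefore determine $y$ to any prescribed accuracy, modulo such periods.

Perform the corresponding recordings in succession, each in a box that contains the outcome of the previous one. The particle then lies in one of finitely many disjoint copies of the original box, and the copy specifies a class of nearby values of $y$. In each copy apply $\Psi_{\tilde y}$, where $\tilde y$ is a fixed member of the class. This map does not depend on the actual $y$, so it is free by §IV A.

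Finally, erase the records in reverse order. The vane has moved arbitrarily little and the class boundaries are null sets, so its class is unchanged with probability tending to one. As the classes shrink, the net result converges to $\Psi_y$.

## V. EFFICIENCY

### A. How is the limit approached?

Suppose that $(q_H,q_L)$ satisfies (8). We construct a cycle in three steps.

*(i) Choice of strokes.* Let $\mathcal C\subset\mathbb R^3$ be the convex hull of all points $(j_H,0,s_H)$ and $(0,j_L,s_L)$ given by (4), for arbitrary $\chi$ and admissible $\varrho$. We claim that $(q_H,q_L,0)$ lies in the closure of $\mathcal C+\mathbb R_-\times\mathbb R_-\times\mathbb R_+$.

Otherwise a separating plane would give $c_H,c_L,c_0\ge0$ with

$$c_Hq_H+c_Lq_L>\sup_{\mathcal C}\,(c_Hj_H+c_Lj_L-c_0s).$$

Since $s$ is bounded below, this inequality survives a small increase of $c_0$. We may thus normalize $c_0=1$. Setting $u_\alpha^2=c_\alpha T_\alpha$ then contradicts (8).

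By (7), a nonconstant coupler with a Gibbs density at $\theta>T$ has $s<0$. Mixing in a small weight of it, we obtain finitely many strokes $(\alpha_i,\chi_i,\varrho_i)$ with time fractions $f_i$ such that

$$\sum_{i:\,\alpha_i=\alpha}f_ij_i\ge q_\alpha-\frac\epsilon2,\qquad\sum_if_is_i=-2\delta<0.\tag{10}$$

We order the strokes so that those with $s_i>0$ come first.

*(ii) One stroke.* Define the velocity field

$$w(z)=\frac{\phi'(z)+T(\ln\varrho)'(z)}{\gamma}.$$

Divide the stroke into steps of length $\Delta$. In each step, engage the coupler for the time $\Delta$ with $U=0$. Then apply the shear $x\mapsto x-\Delta p/m$, followed by the time-$\Delta$ flow of the Hamiltonian $p\,w(x-y)$ at fixed $y$. This map is free by §IV B.

Over any fixed time, $x$ and $p$ stay bounded uniformly in $\Delta$. Each step agrees, to $O(\Delta^{3/2})$ in root mean square, with an Euler step for

$$dx=w(z)\,dt,\qquad dp=-[w'(z)p+\phi'(z)]\,dt,\tag{11}$$

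together with the equation for $y$ in (1). By Gronwall's inequality, the state converges to the solution of (11) as $\Delta\to0$. The heats converge too, by (2).

In this limit $z$ obeys the closed equation

$$dz=\frac T\gamma(\ln\varrho)'\,dt-\sqrt{\frac{2T}\gamma}\,dB .$$

This is a diffusion on the circle with stationary density $\varrho$. The Poisson equation writes the time integral of any smooth function of $z$ as its stationary mean times $t$, plus a bounded term, plus a martingale. The deviation is therefore $O(\sqrt\tau)$ in probability, uniformly for $t\le\tau$ and uniformly in the initial point.

The heat thus accumulates at the rate $j$. An integration by parts also gives

$$-\langle w'\rangle_\varrho=s .$$

By (11), the entropy drawn from the bath is stored in the scale of the momentum. The momentum plays the part of the tape in an information engine [19].

*(iii) Closing the cycle.* Take $R=e^{\delta\tau}$. Begin with the free map $(x,p)\mapsto(x/R,Rp)$, and run stroke $i$ for the time $f_i\tau$. With $\Sigma(t)=-\int_0^tw'\,dt'$, Eq. (11) gives

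$$p(\tau)=e^{\Sigma(\tau)}p(0)-\int_0^\tau e^{\Sigma(\tau)-\Sigma(t)}\phi'\,dt .$$

Up to $O(\sqrt\tau)$, the function $\Sigma$ is piecewise linear. It first rises and then falls to its minimum $-2\delta\tau$. With probability tending to one as $\tau\to\infty$, we therefore have

$$\Sigma(\tau)\le-\tfrac32\delta\tau,\qquad\Sigma(\tau)-\Sigma(t)\le\tfrac12\delta\tau\quad\text{for all }t\le\tau.$$

Since $|x(0)|\le1$ and $|p(0)|\le R\sqrt{2mT_L}$, it follows that

$$|x(\tau)|\le C\tau,\qquad|p(\tau)|\le C\tau e^{\delta\tau/2}$$

for a constant $C$. The free map $(x,p)\mapsto(Rx/2C\tau,\ 2C\tau p/R)$ sends this rectangle into the interior of $D_R$ when $\tau$ is large. By (10), the heats satisfy (3) with a margin.

All these estimates are uniform in the initial state in $D_R\times\mathbb T^2$. Given $\epsilon$ and $n$, first choose $\tau$ so that the limiting cycle fails with probability less than $\epsilon/2n$. Then choose $\Delta$, and finally the accuracy of the free maps, so that the real engine follows the limiting one for $n$ cycles with probability greater than $1-\epsilon/2$. The free maps add an arbitrarily short time. Hence $(q_H,q_L)$ is attainable.

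### B. Statistics of a single cycle

Suppose now that (8) fails at some $(u_H,u_L)$, and denote its right side by $\bar\Lambda$. For small enough $\epsilon$ and $\delta$, condition (3) implies

$$\sum_\alpha\frac{u_\alpha^2Q_\alpha}{T_\alpha}\ge(\bar\Lambda+3\delta)\tau.\tag{12}$$

Define

$$A_t=\sum_\alpha\frac{u_\alpha^2}{T_\alpha}\int_0^tv_\alpha\,dt'.$$

By (2), the left side of (12) is $A_\tau$ plus a martingale whose quadratic variation is at most $C\tau$, with $C$ independent of the protocol. This martingale exceeds $\delta\tau$ with probability at most $e^{-\delta^2\tau/2C}$.

To bound $A_\tau$ we differentiate an $L^r$ norm, following Gross [20]. Let $b>0$ and $r=1+b$. Let $\rho_t$ be the density of the state with each trajectory weighted by $e^{bA_t}$. It obeys the Fokker–Planck equation of (1) with the additional term $b\sum_\alpha(u_\alpha^2v_\alpha/T_\alpha)\rho_t$.

The Hamiltonian flow does not change $\int\rho_t^r$. With $\psi=\rho_t^{r/2}$, integration by parts in $y_\alpha$ gives

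$$\frac d{dt}\int\psi^2=b\sum_\alpha\int\left[-\frac{4T_\alpha}{r\gamma_\alpha}(\partial_{y_\alpha}\psi)^2+\Big(\frac{\phi_\alpha''}{\gamma_\alpha}+\frac{r\,u_\alpha^2v_\alpha}{T_\alpha}\Big)\psi^2\right].\tag{13}$$

We may use smooth, compactly supported initial data here and pass to the uniform distribution afterwards.

The idle coupler contributes at most zero to (13). For the engaged coupler, integrate over $y_\alpha$ first. At $r=1$ the integrand is the quadratic form whose supremum is (6). The eigenvalue is continuous in $(r,\chi)$, so for a small fixed $b$ the right side of (13) is at most $b(\bar\Lambda+\delta)\int\psi^2$. Thus

$$\|\rho_\tau\|_r\le e^{b(\bar\Lambda+\delta)\tau}\|\rho_0\|_r .$$

Let $V$ be the volume of $D_R\times\mathbb T^2$. Then $\|\rho_0\|_r=V^{-b/r}$, and Hölder's inequality gives

$$\big\langle e^{bA_\tau}\,\mathbf 1\{(x,p)_\tau\in D_R\}\big\rangle\le V^{b/r}\|\rho_\tau\|_r\le e^{b(\bar\Lambda+\delta)\tau}.$$

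The size of the region has canceled. By Markov's inequality, the particle returns to $D_R$ with $A_\tau\ge(\bar\Lambda+2\delta)\tau$ with probability at most $e^{-b\delta\tau}$.

Together with the martingale estimate, this gives the exponential bound and shows that $(q_H,q_L)$ is not attainable. The proof of Result 1 is complete.

### C. Power at a given efficiency

Insert $(q_H,q_L)=(q,-(1-\eta)q)$ into (8). Since $\Lambda_\alpha\ge0$, the maximal power at efficiency $0<\eta<\eta_C$ is exactly

$$P^*(\eta)=\eta\,\inf_{u_H,u_L\ge0}\ \frac{\max\{\Lambda_H(u_H),\Lambda_L(u_L)\}}{u_H^2/T_H-(1-\eta)u_L^2/T_L},\tag{14}$$

where the infimum is restricted to positive denominators.

It is useful to compare (14) with the Curzon–Ahlborn curve

$$P_{\rm CA}(\eta;\kappa)=\frac{T_H}{(\ell_H+\ell_L)^2}\,\frac{\eta(\eta_C-\eta)}{1-\eta},\qquad\ell_\alpha=\sqrt{\frac{\gamma_\alpha}{\kappa_\alpha}}.\tag{15}$$

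Let $\kappa_\alpha^+$ be the maximum of $\phi_\alpha''$ over $z$ and $\chi$. Let

$$\kappa_\alpha^-=\max_\chi\ \min_{T_L\le\theta\le T_H}\langle\phi_\alpha''\rangle_\theta>0,$$

where the average is over the Gibbs density at temperature $\theta$. Then

$$P_{\rm CA}(\eta;\kappa^-)\le P^*(\eta)\le P_{\rm CA}(\eta;\kappa^+).\tag{16}$$

For the upper bound, use $\kappa=\kappa^+$. Equation (5) gives $\Lambda_\alpha(u)\le(u-1)^2/\ell_\alpha^2$. Substitute into (14) the values

$$u_L=\frac{\ell_H+\ell_L}{\ell_H+\sigma\ell_L},\qquad u_H=\sigma u_L,\qquad\sigma=\frac{(1-\eta)T_H}{T_L}>1 .$$

The numerator is at most $(\sigma-1)^2/(\ell_H+\sigma\ell_L)^2$ and the denominator is $u_L^2\sigma(\sigma-1)/T_H$. This yields (15).

For the lower bound, use $\kappa=\kappa^-$, put $q=P_{\rm CA}/\eta$, and define

$$f_\alpha=\frac{\ell_\alpha}{\ell_H+\ell_L},\quad g_\alpha=\frac{f_\alpha\kappa_\alpha}{\gamma_\alpha},\quad\theta_H=T_H-\frac q{g_H},\quad\theta_L=T_L+\frac{(1-\eta)q}{g_L}.\tag{17}$$

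Since $1/g_H+1/g_L=(\ell_H+\ell_L)^2$, we have $\theta_L=(1-\eta)\theta_H$. Hence both $\theta_\alpha$ lie in $[T_L,T_H]$, and

$$\sum_\alpha g_\alpha\Big(\frac{T_\alpha}{\theta_\alpha}-1\Big)=0.\tag{18}$$

Use the Gibbs strokes (7) at the temperatures $\theta_\alpha$ for the time fractions $g_\alpha/G_\alpha\le f_\alpha$, and leave the engine idle otherwise. This shows that $(q,-(1-\eta)q,0)\in\mathcal C$, which implies (8).

As an example, take sinusoidal gears, $\phi_\alpha=\chi\Phi(1-\cos z)$. Here $\kappa^+_\alpha=\Phi$ and $\kappa^-_\alpha\ge\Phi I_1(\Phi/T_H)/I_0(\Phi/T_H)$, where $I_0,I_1$ are modified Bessel functions. As $\Phi\to\infty$, uniformly in $\eta$,

$$P^*(\eta)=[1+o(1)]\,\frac{\Phi\,T_H}{(\sqrt{\gamma_H}+\sqrt{\gamma_L})^2}\,\frac{\eta(\eta_C-\eta)}{1-\eta}.\tag{19}$$

Any efficiency below $\eta_C$ is therefore compatible with any power, at fixed $m$, $\gamma_H$ and $\gamma_L$.

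For shallow gears, second-order perturbation theory in (6) gives instead

$$\Lambda(u)=\frac{\Phi^2(u^2-1)^2}{8\gamma T}+o(\Phi^2).$$

The form $\Lambda\propto(u-1)^2$ that underlies the Curzon–Ahlborn curve is thus a property of deep couplers, not of couplers in general.

The growth in (19) cannot be obtained by direct contact. If the friction $\gamma_\alpha$ and its noise act on the particle itself, the computation of §III applies to the variable $p$, with $\phi$ replaced by $p^2/2m$ and $1/\gamma$ by $\gamma$. For every potential, the power of a periodic state is then bounded by (15) with $\kappa_\alpha=\gamma_\alpha^2/m$. A sufficiently deep coupler beats every such engine, even if the latter is switched at no cost.

## VI. THE HARMONIC OSCILLATOR WITH SPRING COUPLERS

We now take $U=k(t)x^2/2$ and $\phi_\alpha=\chi_\alpha\kappa_\alpha z_\alpha^2/2$, with $y_\alpha$ on the real line. The bound for periodic states in §III and the upper bound in (16) do not use the periodicity of the couplers. Thus (15) bounds the power for all potentials and all couplers with $\phi_\alpha''\le\kappa_\alpha$. This bound is sharp.

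**Result 2.** *Let $0<\eta<\eta_C$ and $q=P_{\rm CA}(\eta;\kappa)/\eta$. For every $m$ and $\epsilon>0$ there is a periodic protocol, with $k(t)$ positive and piecewise constant and with each coupler switched on and off once per period, under which the engine converges to a unique periodic state. The mean currents of this state are within $\epsilon$ of $(q,-(1-\eta)q)$.*

The dynamics is linear. One period maps the covariance matrix $\mathsf C$ to $\mathsf F\mathsf C\mathsf F^{\rm T}+\mathsf N$, and the mean heats are affine functions of $\mathsf C$. We call the cycle stable if $\mathsf F$ has spectral radius less than one. If $\mathsf F$, $\mathsf N$ and the heat functions converge to those of a stable cycle, then the approximating cycles are eventually stable and their currents converge.

The Appendix shows that pulses of $k(t)$ reproduce, in this sense, an oscillator with any continuous periodic mass $0<M(t)<m$. We may therefore use $M(t)$ as a control.

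*(i) The strokes.* Fix $0<c<1$, and take $f_\alpha$ and $\theta_\alpha$ from (17). Stroke $\alpha$ lasts $t_\alpha=f_\alpha\tau$, with $\chi_\alpha=1$ and $k=\kappa_\alpha(1-c)/c$. Let

$$M(t)=\mu^2\exp\Big(2\int_0^t\lambda\,dt'\Big),$$

where $\lambda(t)$ is piecewise constant and has zero mean over a period.

Put $\Gamma_\alpha=\kappa_\alpha/\gamma_\alpha$ and $Y_\alpha=\sqrt{(1-c)\kappa_\alpha}\,y_\alpha$ for both vanes. During stroke $\alpha$, omitting the index, set

$$\xi_1=\sqrt{\kappa/c}\,(x-cy),\qquad\xi_2=p/\sqrt M,\qquad\zeta=\sqrt\kappa\,z=\sqrt c\,\xi_1-\sqrt{1-c}\,Y .$$

With $\omega=\sqrt{\kappa/(cM)}$ and $dK=\Gamma\zeta\,dt+\sqrt{2\Gamma T}\,dB$, the equations of motion become

$$d\xi_1=\omega\xi_2\,dt-\sqrt c\,dK,\qquad d\xi_2=-(\omega\xi_1+\lambda\xi_2)\,dt,\qquad dY=\sqrt{1-c}\,dK .$$

The mean heat current is $\Gamma(T-\langle\zeta^2\rangle)$. At a switch, $\xi_2$, $Y_H$ and $Y_L$ are continuous. The variable $\xi_1$ is replaced by a linear combination of $\xi_1$, $Y_H$ and $Y_L$, with coefficients that do not depend on $\mu$ or $\tau$.

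*(ii) The limit $\mu\to0$.* Pass to the frame that rotates with the angle $\int\omega\,dt$. The drift and diffusion matrices are then bounded trigonometric polynomials in this rapidly growing angle. They converge weakly to their angular averages, so the propagator and the covariance converge uniformly. We choose a sequence of $\mu$ along which the total angles of the two strokes converge modulo $2\pi$. The estimates below hold for any limiting angles.

In the averaged system, $\xi$ decays at the rate $(c\Gamma+\lambda)/2$ and the engaged $Y$ decays at the rate $(1-c)\Gamma$. They are not coupled during a stroke. For $e=\langle|\xi|^2\rangle/2$ and $h=\langle Y^2\rangle$ we obtain

$$\dot e=c\Gamma T-(c\Gamma+\lambda)e,\qquad\dot h=2(1-c)\Gamma(T-h),\qquad\langle\dot Q\rangle=\Gamma[T-ce-(1-c)h].\tag{20}$$

For the idle vane, $\dot h=2(1-c)\Gamma T$.

The limiting $\mathsf F$ is block triangular, because $Y_H$ and $Y_L$ do not depend on $\xi$. Its $Y$ block is a contraction. Its $\xi$ block has norm at most a constant times $\exp(-\frac c2\sum_\alpha\Gamma_\alpha t_\alpha)$. The cycle is thus stable for large $\tau$.

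In the periodic state both $h_\alpha$ are $O(\tau)$, and their periodicity gives

$$\int_{\text{stroke }\alpha}(1-c)\Gamma_\alpha(T_\alpha-h_\alpha)\,dt=-(1-c)\Gamma_\alpha T_\alpha(\tau-t_\alpha).\tag{21}$$

*(iii) Recovering the work of switching.* A switch can raise $e$ from $e_0$ to $O(e_0+\tau)$. We recover this energy adiabatically by setting $\lambda=\tau\ln\tau$ during the first $1/\tau$ of each stroke. By (20), $e$ falls to $O(1+e_0/\tau)$, and the integral of $e$ over this interval is of the same order.

For the rest of the stroke we set

$$\lambda=c\Gamma_\alpha\Big(\frac{T_\alpha}{\theta_\alpha}-1\Big)-\lambda_0 .$$

By (18), the condition that $\lambda$ have zero mean gives $\lambda_0=O(\tau^{-1}\ln\tau)$. Then $e$ relaxes, at a rate bounded away from zero, to $\theta_\alpha+O(\tau^{-1}\ln\tau)$. In the periodic state we therefore have $e_0=O(1)$, and the integral of $e$ over the stroke is $\theta_\alpha t_\alpha+O(\ln\tau)$.

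Combining this with (20) and (21), we find

$$\frac{\langle Q_\alpha\rangle}\tau=c\,g_\alpha(T_\alpha-\theta_\alpha)-(1-c)(1-f_\alpha)\Gamma_\alpha T_\alpha+O\Big(\frac{\ln\tau}\tau\Big).\tag{22}$$

By (17), the right side approaches $q$ for $\alpha=H$ and $-(1-\eta)q$ for $\alpha=L$. Choose in turn $c$ close to one, $\tau$ large, $\mu$ small, and the pulses sufficiently accurate. This proves Result 2.

## VII. DISCUSSION

### A. The resources that are used

The couplers are fixed, but we have put no bound on the strength or speed of the potential $U$. The mass drops out of (14) because very short pulses move the particle at very high velocities, and because classical phase space has no smallest cell. The large work put into a pulse is recovered at its end, and all of it is counted in $W$. As in Ref. [1], losses inside the external controller are not modeled. A bound on the kinetic energy or on $U$ defines a different problem, for which (14) is an upper bound.

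### B. Unlimited repetition

For periodic couplers, Result 1 gives a protocol that works for any prescribed number of cycles with probability close to one. We have not shown that a single such protocol has a periodic state with this performance. A gear exerts a bounded force, and it may fail to recapture a particle that has once acquired a very large energy. Springs do not have this difficulty, as Result 2 shows.

### C. Simultaneous contact

We have kept the rule of Ref. [1] that only one coupler is engaged at a time. Without this rule, the argument of §V B gives (8) with the maximum replaced by $\Lambda_H+\Lambda_L$. We do not know the exact limit in that case. One coordinate $x$ must then steer two vanes, and the construction of §V A does not apply.

## APPENDIX: SIMULATION OF A SMALL MASS

Let $0<M(t)<m$, and let $k(t)>0$ be piecewise constant. Put $1/M_1=1/M-1/m>0$ and split the Hamiltonian as

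$$\frac{p^2}{2M}+\frac{kx^2}2=\Big(\frac{p^2}{2m}+\frac{kx^2}4\Big)+\Big(\frac{p^2}{2M_1}+\frac{kx^2}4\Big).$$

Run the real engine with spring constant $k/2$. After each time $\Delta$, apply instantaneously the time-$\Delta$ flow of the second bracket. By the product formula for linear equations, the propagator and the covariance converge uniformly to those for the mass $M(t)$ as $\Delta\to0$. The mean heats converge by (2).

It remains to realize the instantaneous flow, which has the form

$$\mathsf S(\vartheta,Z)=\begin{pmatrix}\cos\vartheta&Z^{-1}\sin\vartheta\\-Z\sin\vartheta&\cos\vartheta\end{pmatrix},\qquad\vartheta,Z>0 .$$

The real oscillator, if isolated, performs $\mathsf S(\vartheta,Z)$ when the spring constant $Z^2/m$ is held for the time $m\vartheta/Z$. Matrix multiplication shows that, for any $\Omega>0$,

$$\mathsf S(3\pi/2,\Omega)\ \mathsf S(\vartheta,\Omega^2/Z)\ \mathsf S(\pi/2,\Omega)=\mathsf S(\vartheta,Z).$$

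The left side is a pulse of three positive spring constants. Its duration $2\pi m/\Omega+m\vartheta Z/\Omega^2$ tends to zero as $\Omega\to\infty$.

We must check that the engaged coupler does not disturb the pulse. Let $\mathsf G(t)$ be the propagator of the isolated oscillator during the pulse, and let $(G_1,G_2)$ be its first row. This row is $O(1)$ in the first piece and $O(1/\Omega)$ in the second. It is again $O(1)$ in the third, because the second row is $O(\Omega)$ when that piece begins.

Write $(x,p)^{\rm T}=\mathsf G(t)(X_1,X_2)^{\rm T}$. Since $\det\mathsf G=1$,

$$x=G_1X_1+G_2X_2,\qquad\dot X_1=G_2\,\kappa z,\qquad\dot X_2=-G_1\,\kappa z .$$

The equations for $X_1$, $X_2$ and the vanes therefore have coefficients that are bounded uniformly in $\Omega$. Over the pulse these variables change by $o(1)$ in mean square, and the mean heat is $o(1)$. The pulse thus converges to $\mathsf S(\vartheta,Z)$, as required.
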